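\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\apex}[1]{{#1}^{\mathrm{apex}}}
\newcommand{\FPT}{\mathsf{FPT}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ed}{ed}

\title{Excluded Minors for Elimination Distance\\ by Rerouting Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bulian and Dawar that the excluded
minors for elimination distance at most $k$ to a minor-closed class $\C$ can
be computed from $k$ and the excluded minors of $\C$. The difficult step is to
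bound the treewidth of the excluded minors of an apex class, and earlier
proofs do this by analysing flat walls. We derive such a bound from the Grid
Theorem and the Unique Linkage Theorem by elementary arguments about paths.
\end{abstract}

\section{Introduction}

When a problem is easy on a class $\C$ of graphs, it is natural to
parameterize it by how far the input is from $\C$~\cite{GHN}. One such measure
is \emph{elimination distance}~\cite{BD16}, the number of rounds needed to
bring every component into $\C$ when each round may delete one vertex from
each component. If $\C$ is minor-closed, then the graphs at distance at most
$k$ are characterised by finitely many excluded minors, but a uniform
algorithm needs a way to find them. The main theorem of Bulian and
Dawar~\cite[Theorem~4.7]{BD17} states that they are computable from $k$ and
the excluded minors of $\C$. (Their paper also has an independent result on
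first-order definable problems, which we do not treat.)

Their proof alternates two operations on classes: adding an apex vertex and
closing under disjoint unions. Nearly all the difficulty lies in the first,
for which they invoke a theorem of Adler et al.~\cite{AGK}. That theorem rests
on the technique of finding an irrelevant vertex in a flat wall~\cite{GM13}.
Later, Sau et al.~\cite{SST} bounded the size of the excluded minors for apex
classes explicitly, and Morelle et al.~\cite{MSST} did so for elimination
distance, which gives a second proof. This route uses the Flat Wall Theorem,
an analysis of the apex vertices of the wall, homogeneous subwalls, and a
theorem on rerouting minors in such walls that is itself derived from the
Unique Linkage Theorem.

In this paper we prove the whole theorem, including the apex step, with none
of these intermediate layers. We use the Unique Linkage Theorem only through
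its statement, which concerns a single system of paths with fixed ends. Our
other imports are the Grid Theorem, the Graph Minor Theorem, and the
decidability of monadic second-order logic on graphs of bounded treewidth.
The original proof depends on all four as well.

The idea is as follows. Let $G$ be an excluded minor for the apex graphs over
$\C$. For each edge $e$ there is a vertex $s_e$ such that deleting $e$ and
$s_e$ leaves a graph in $\C$. If $G$ has large treewidth, then some witness to
$G\notin\C$ avoids a connected set $K$ of large treewidth. Delete all edges
inside $K$ except for a spanning tree. Now every rerouting of the witness must
contain $s_e$ for \emph{all} the deleted edges $e$ at once. By taking
shortcuts through $K$, we show that one small set separates $K$ from all these
vertices. On the side of $K$, a witness can behave in only boundedly many
ways, and some deleted edge $e$ is needed for none of them. This contradicts
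the choice of $s_e$.

Several ingredients are borrowed. The alternation of the two operations is
from~\cite{BD17}, and Lemma~\ref{L:union} is a coarse form of the connection
closure lemma there. The passage from a treewidth bound to computability is
the method of~\cite{AGK}, going back to Fellows and Langston~\cite{FL}.
Contracting a graph until a linkage becomes unique is a standard device (see,
for instance,~\cite{GST}), and unique linkages have been applied directly to
obstructions for unions of two classes~\cite{GM21,GSZ}. Our patterns are a
version of the folios of~\cite{GM13}. What is new, to our knowledge, is the
separation in Lemma~\ref{L:separate} and its use with a spanning tree in
Proposition~\ref{P:tw}.

Section~\ref{S:prelim} fixes notation and states the results we import.
Section~\ref{S:reroute} proves the facts about rerouting, and
Section~\ref{S:minor} deduces the theorem. We close with two questions in
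Section~\ref{S:conclusion}.

\section{Preliminaries}\label{S:prelim}

\paragraph{Graph theory.}
Graphs are finite and simple, and disjoint means vertex-disjoint. A set $K$ of
vertices is \emph{connected} if $G[K]$ is non-empty and connected. We write
$G\setminus X$ for the result of deleting a vertex or a set of vertices, and
$G-e$ for the result of deleting an edge.

Minor-closed classes are taken to be non-empty. For such a class $\C$, let
$M(\C)$ be the set of minor-minimal graphs outside $\C$, up to isomorphism. It
is finite by the Graph Minor Theorem~\cite{GM20}. The class $\apex\C$ consists
of the graphs that lie in $\C$ after deleting at most one vertex. The closure
$\overline\C$ of $\C$ under disjoint unions consists of the graphs whose
components all lie in $\C$. Both classes are minor-closed. Elimination
distance is defined by
\[
\ed_\C(G)=\begin{cases}
0 & \text{if } G\in\C,\\
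1+\min_{v\in V(G)}\ed_\C(G\setminus v) & \text{if $G\notin\C$ is connected},\\
\max\{\ed_\C(H): H \text{ a component of } G\} & \text{otherwise.}
\end{cases}
\]

\paragraph{Treewidth.}
The treewidth $\tw(G)$ does not increase under taking minors, and drops by at
most one when a vertex is deleted. Forests have treewidth at most $1$, and the
$r\times r$ grid has treewidth $r$ for $r\ge2$.

\begin{theorem}[Grid Theorem \cite{GM5}]\label{T:grid}
There is a computable function $\gamma$, with $\gamma(r)\ge r$, such that
every graph of treewidth at least $\gamma(r)$ has the $r\times r$ grid as a
minor.
\end{theorem}

\paragraph{Linkages.}
A \emph{linkage} $L$ in $G$ is a set of disjoint paths, and its \emph{order}
is the number of paths. A path may be a single vertex. A \emph{rerouting} of
$L$ in $G$ is a linkage in $G$ whose paths have the same pairs of ends as
those of $L$; in particular $L$ is one. A set of vertices is
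\emph{unavoidable} if every rerouting meets it. A vertex $z$ is
\emph{essential} if $\{z\}$ is unavoidable.

\begin{theorem}[Unique Linkage Theorem \cite{GM21,KW}]\label{T:ult}
There is a computable function $w\ge1$ such that, if every vertex of $G$ is
essential for a linkage $L$ of order at most $p$, then $\tw(G)\le w(p)$.
\end{theorem}

This is the form due to Kawarabayashi and Wollan; see
also~\cite[Theorem~1]{GSZ} for the statement and~\cite{CGKTW} for explicit
bounds. Allowing one-vertex paths is harmless, since deleting them lowers the
treewidth by at most $p$.

\paragraph{Subdivisions.}
A subdivision of a graph $J$ has a \emph{branch vertex} for each vertex of $J$
and a path, called a \emph{segment}, for each edge. We need two routine facts.

\begin{enumerate}
\item[(S1)] \emph{If $G$ has a minor $H$ with at most $h$ vertices, then $G$
contains a subdivision of a graph $J$ that has at most $2h^2$ vertices and has
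$H$ as a minor.}

Indeed, represent the vertices of $H$ by disjoint trees in $G$, and each edge
of $H$ by one edge between two trees. Mark the ends of these edges, and one
vertex in any tree left unmarked. Prune the trees until all leaves are marked.
Each tree now has at most $h$ marked vertices and at most $h$ vertices of
degree at least three. Take these as the branch vertices.

\item[(S2)] \emph{Let $S\subseteq G$ be a subdivision of a graph $J$ with at
most $n$ vertices. Its branch vertices and the non-empty interiors of its
segments form a linkage $L(S)$ of order at most $n^2$. Every rerouting of
$L(S)$ in $G$ is the linkage of a subdivision of $J$ in $G$ with the same
branch vertices.}

To obtain this subdivision, put back the edges of $S$ that are incident with
branch vertices.
\end{enumerate}

\paragraph{Logic.}
For any graph $H$, one can write down a sentence of monadic second-order logic
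(MSO) stating that $H$ is a minor of the given graph. It asserts that there
are disjoint connected sets with the required adjacencies.

\begin{theorem}[Courcelle \cite{Cou}, Seese \cite{See}]\label{T:mso}
Given $t$ and an MSO sentence, it is decidable whether some finite graph of
treewidth at most $t$ satisfies the sentence.
\end{theorem}

\section{A method for rerouting linkages}\label{S:reroute}

This section proves two facts about a linkage of bounded order. It can be
rerouted away from a connected set of large treewidth, and any connected set
that it avoids can be cut off from its essential vertices by a small
separator.

\subsection{Avoiding a Set of Large Treewidth}

A \emph{reduction step} changes a graph $G$ and a linkage $L$ as follows.
Replace $L$ by a rerouting and choose a vertex $v$ not on it. Then either
delete $v$, or contract an edge $uv$ and call the merged vertex $u$.

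Any rerouting in the new graph lifts to one in the old graph. The only
additional vertex the lift may need is $v$, and it needs $v$ only when $uv$
was contracted and the rerouting uses $u$. Hence \emph{the image of an
unavoidable set is unavoidable}. In particular, essential vertices survive and
remain essential.

\begin{lemma}\label{L:reduce}
Let $L$ be a linkage of order at most $p$ in $G$, and let $A_1,\dots,A_\ell$
be disjoint, connected, unavoidable sets. Then $G$ can be brought to treewidth
at most $w(p)$ by reduction steps, each of which deletes a vertex outside all
the $A_i$ or contracts an edge inside one $A_i$.
\end{lemma}
\begin{proof}
If $\tw(G)>w(p)$, then by Theorem~\ref{T:ult} some rerouting misses a vertex
$v$. If $v$ lies in no $A_i$, delete it. If $v\in A_i$, then $A_i\ne\{v\}$
because $A_i$ is unavoidable, so we can contract $v$ into a neighbour in
$A_i$. The hypotheses still hold in the smaller graph, and we repeat.
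\end{proof}

\begin{lemma}\label{L:avoid}
There is a computable function $g$, with $g(p,t)\ge t$, such that the
following holds for $t\ge2$. If $L$ is a linkage of order at most $p$ in $G$
and $\tw(G[U])\ge g(p,t)$, then some rerouting of $L$ avoids a connected set
$K\subseteq U$ with $\tw(G[K])\ge t$.
\end{lemma}
\begin{proof}
Put $r=w(p)+1$ and $g(p,t)=\gamma(rt)$. Take an $rt\times rt$ grid minor in
$G[U]$ and cut it into $r^2$ grids of size $t\times t$. This gives disjoint
connected sets $A_1,\dots,A_{r^2}\subseteq U$, each inducing a graph of
treewidth at least $t$, which together represent an $r\times r$ grid minor.
The steps allowed in Lemma~\ref{L:reduce} preserve this minor, whose treewidth
exceeds $w(p)$. So some $A_i$ is not unavoidable.
\end{proof}

\subsection{Separating the Essential Vertices}

Suppose that many disjoint paths lead from an unused connected set to
essential vertices. A shortcut through that set frees a piece of the linkage
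which meets many of the paths. The freed piece is again an unused connected
set, so we can repeat. To count the paths needed for $t$ rounds, define, for
$p,r\ge1$,
\[
c(p,0,r)=r,\qquad c(p,t+1,r)=p\cdot\bigl(c(p+1,t,r)+2\bigr).
\]

\begin{lemma}\label{L:shortcut}
Let $L$ be a linkage of order at most $p$ in $G$, and let $K$ be a connected
set disjoint from $L$. Let $\Q$ be a set of at least $c(p,t,r)$ disjoint paths
in $G\setminus K$, each leading from a neighbour of $K$ to an essential
vertex. Then there are $t$ disjoint subpaths of $L$ and $r$ members of $\Q$
such that each of the former meets each of the latter.
\end{lemma}
\begin{proof}
We use induction on $t$. The case $t=0$ is trivial, so suppose that the
statement holds for $t$ and that $|\Q|\ge c(p,t+1,r)$.

Each $Q\in\Q$ ends on $L$; let $x_Q$ be its first vertex on $L$. Some path $P$
of $L$ contains at least $c(p+1,t,r)+2$ of the vertices $x_Q$. Let $x$ and $y$
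be the first and last of these along $P$, let $K'$ be the subpath of $P$
strictly between them, and put $\Q'=\{Q\in\Q:x_Q\in K'\}$.

Follow the members of $\Q$ through $x$ and $y$ back to their starting points,
and join these through $K$. This gives an $x$--$y$ path $R$ whose interior
avoids $L$ and all members of $\Q'$. Let $G'$ be $G$ with the interior of $R$
deleted. Let $L'$ be $L$ with $K'$ deleted, a linkage of order at most $p+1$
in $G'$.

Adding $R$ to any rerouting of $L'$ in $G'$ gives a rerouting of $L$ in $G$.
A vertex that is essential for $L$ lies on $L$, and so not in the interior of
$R$. It is therefore essential for $L'$ in $G'$, and in particular lies
outside $K'$. So for each $Q\in\Q'$, the part of $Q$ after its last vertex in
$K'$ is a path in $G'\setminus K'$ from a neighbour of $K'$ to a vertex
essential for $L'$.

Apply the induction hypothesis to $G'$, $L'$, $K'$ and these shortened paths.
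We obtain $t$ disjoint subpaths of $L'$, each meeting the same $r$ members of
$\Q'$. The path $K'$ is disjoint from $L'$ and meets every member of $\Q'$, so
it serves as subpath number $t+1$.
\end{proof}

In a graph of bounded treewidth the repetition cannot go on for long, and this
yields the separator.

\begin{lemma}\label{L:separate}
There is a computable function $m$ such that the following holds. If $L$ is a
linkage of order at most $p$ in $G$ and $K$ is a connected set disjoint from
$L$, then some set of at most $m(p)$ vertices meets every path from $K$ to an
essential vertex.
\end{lemma}
\begin{proof}
Put $r=w(p)+2$ and $m(p)=c(p,r,r)$. If there is no such set, Menger's theorem
gives $m(p)$ disjoint paths in $G\setminus K$, each from a neighbour of $K$ to
an essential vertex. Their vertex sets are unavoidable, so we may apply
Lemma~\ref{L:reduce} to them in $G\setminus K$. Its steps are also reduction
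steps in $G$, and they keep $K$ connected and disjoint from the linkage.
Afterwards each of our sets still contains a path from a neighbour of $K$ to
an essential vertex. We may therefore assume that $\tw(G\setminus K)\le w(p)$.

By Lemma~\ref{L:shortcut}, $G\setminus K$ contains disjoint paths
$P_1,\dots,P_r$ and disjoint paths $Q_1,\dots,Q_r$ such that every $P_i$ meets
every $Q_j$. The graphs $P_i\cup Q_j$ are connected and intersect pairwise. By
the Helly property of subtrees, any tree decomposition of $G\setminus K$ has a
bag meeting them all. This bag meets all the $P_i$ or all the $Q_j$, so it has
at least $r$ vertices. Thus $\tw(G\setminus K)\ge r-1>w(p)$, a contradiction.
\end{proof}

\section{Elimination distance to minor-closed classes}\label{S:minor}

We now turn to the following problem.

\begin{mdframed}
\textsc{Elimination Distance to Excluded Minors}\\
\textbf{Input:} A graph $G$, an integer $k\ge0$ and the set $M(\C)$ for a
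minor-closed class $\C$.\\
\textbf{Parameter:} $k+\sum_{H\in M(\C)}|V(H)|$.\\
\textbf{Problem:} Is $\ed_\C(G)\le k$?
\end{mdframed}

Following~\cite{BD17}, put $\C_0=\C$ and $\C_{i+1}=\overline{\apex{\C_i}}$. To
compute $M(\C_k)$ it is enough to handle each of the two operations once. We
begin with the treewidth bound for the apex operation.

\begin{proposition}\label{P:tw}
There is a computable function $b$ such that the following holds for $h\ge1$.
If $\C$ is minor-closed and all graphs in $M(\C)$ have at most $h$ vertices,
then all graphs in $M(\apex\C)$ have treewidth less than $b(h)$.
\end{proposition}
\begin{proof}
Put
\[
n=2h^2,\qquad a=m(n^2),\qquad q=(n+a)^2,\qquad N=(n+1)2^q .
\]
Let $t_0=2$ and $t_{i+1}=g(q,t_i)$, and set $b(h)=g(n^2,t_N+a)$. A
\emph{witness} is a subdivision of a graph outside $\C$ with at most $n$
vertices. By (S1), a graph is outside $\C$ if and only if it contains a
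witness.

Suppose that $G\in M(\apex\C)$ and $\tw(G)\ge b(h)$. By minimality, for each
edge $e$ there is a vertex $s_e$ with $(G-e)\setminus s_e\in\C$. In other
words,
\begin{equation}\label{E:hit}
\text{every witness in $G$ contains $e$ or $s_e$.}
\end{equation}

\paragraph{Step 1: Cut off the vertices $s_e$.}
As $G\notin\C$, it contains a witness. By (S2) and Lemma~\ref{L:avoid}, some
witness $S$ avoids a connected set $K$ with $\tw(G[K])\ge t_N+a$. Choose a
spanning tree of $G[K]$, let $F$ be the set of all other edges of $G[K]$, and
let $G^*$ be $G$ with the edges in $F$ deleted. In $G^*$ the witness $S$ is
still present and $K$ is still connected. By (S2) and~\eqref{E:hit}, every
vertex $s_e$ with $e\in F$ is essential for $L(S)$ in $G^*$.

Lemma~\ref{L:separate} gives a set $X$ of at most $a$ vertices that meets
every path in $G^*$ from $K$ to $\{s_e:e\in F\}$. It also meets every such
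path in $G$, since from its last vertex in $K$ onwards the path lies in $G^*$.
Let $B$ be the set of vertices reachable from $K\setminus X$ in
$G\setminus X$. Then
\[
K\setminus X\subseteq B,\qquad \tw(G[K\setminus X])\ge t_N,\qquad
s_e\notin B\ \text{ for all } e\in F,
\]
and every neighbour of a vertex in $B$ lies in $B\cup X$.

\paragraph{Step 2: Choose the edge $e$.}
A \emph{pattern} is a graph whose vertices are those of $X$ together with new
vertices $1,\dots,j$, where $0\le j\le n$. There are at most $N$ patterns. A
\emph{copy} of a pattern is a subdivision of it in $G[B\cup X]$ in which each
$x\in X$ is the branch vertex representing $x$. By (S2), the linkage of a copy
has order at most $q$, and rerouting it in $G[B\cup X]$ gives another copy of
the same pattern.

Start with $U=K\setminus X$ and go through the patterns that have a copy. For
each of them, apply Lemma~\ref{L:avoid} in $G[B\cup X]$ to replace $U$ by a
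subset that some copy of this pattern avoids. Each application lowers our
bound on $\tw(G[U])$ from some $t_{i+1}$ to $t_i$. At the end
$\tw(G[U])\ge2$, and every pattern that has a copy has one avoiding $U$. The
graph $G[U]$ contains a cycle, and hence an edge $e\in F$.

\paragraph{Step 3: Find a witness avoiding $e$ and $s_e$.}
As $G\notin\apex\C$, there is a witness $W$ in $G\setminus s_e$. Split its
segments at the vertices of $X$, treating these for the moment as additional
branch vertices. Every segment that meets $B$ now has its interior in $B$ and
its ends in $B\cup X$. These segments, the at most $n$ branch vertices in $B$,
and the set $X$ form a copy of a pattern, in which the vertices of
$X\setminus V(W)$ are isolated. The rest of $W$ is disjoint from $B$.

Replace this copy by a copy of the same pattern that avoids $U$, and discard
the isolated vertices $X\setminus V(W)$ again. The result is a subdivision of
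the same graph as $W$, so it is a witness. Outside $B$ it has the same
vertices as $W$, so it avoids $s_e$. It also avoids $U$, and therefore $e$.
This contradicts~\eqref{E:hit}.
\end{proof}

The theorem of Adler et al.~\cite{AGK} on apex classes now follows in the
usual way.

\begin{lemma}\label{L:apex}
The set $M(\apex\C)$ is computable from $M(\C)$.
\end{lemma}
\begin{proof}
Write $\D=\apex\C$. From $M(\C)$ we can compute the bound $b(h)$ and an MSO
sentence defining $\D$, and we can test by brute force whether a given graph
is in $M(\D)$. Enumerate all graphs, collecting the members of $M(\D)$ in a
list $\Lambda$. At the start and after each addition, use Theorem~\ref{T:mso}
to decide whether some graph of treewidth at most $b(h)$ lies outside $\D$ and
has no minor in $\Lambda$. Stop when there is none.

If a member of $M(\D)$ is missing from $\Lambda$, then it is such a graph, by
Proposition~\ref{P:tw}. If none is missing, there is no such graph. As $M(\D)$
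is finite, the procedure stops with $\Lambda=M(\D)$.
\end{proof}

For disjoint unions a bound on the number of vertices is immediate.

\begin{lemma}\label{L:union}
If all graphs in $M(\C)$ have at most $h$ vertices, then so do all graphs in
$M(\overline\C)$. Hence $M(\overline\C)$ is computable from $M(\C)$.
\end{lemma}
\begin{proof}
Let $G\in M(\overline\C)$. Some component of $G$ is outside $\C$, so by
minimality $G$ is connected and has a minor $H\in M(\C)$. Grow the connected
sets representing the vertices of $H$ until they partition $V(G)$, and
contract them. The result is a connected graph with at most $h$ vertices that
contains $H$. It lies outside $\overline\C$, so by minimality it is $G$.
Exhaustive search now finds $M(\overline\C)$.
\end{proof}

This brings us to the main theorem.

\begin{theorem}[Bulian and Dawar \cite{BD17}]\label{T:main}
There is an algorithm that, given $k\ge0$ and a finite set of excluded minors
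defining a class $\C$, outputs $M(\C_k)$.
\end{theorem}
\begin{proof}
Keep the minor-minimal members of the given set to obtain $M(\C)$. Then apply
Lemma~\ref{L:apex} followed by Lemma~\ref{L:union}, $k$ times over.
\end{proof}

In passing to elimination distance, note that a disjoint union of graphs from
$\C$ has distance $0$ even when it is not in $\C$. We therefore start the
iteration from $\overline\C$.

\begin{corollary}
The excluded minors of $\E_k=\{G:\ed_\C(G)\le k\}$ are computable from $k$ and
$M(\C)$, and \textsc{Elimination Distance to Excluded Minors} is $\FPT$.
\end{corollary}
\begin{proof}
A graph is in $\E_k$ if and only if all its components are. A connected graph
is in $\E_0$ exactly when it is in $\C$, and in $\E_{k+1}$ exactly when it is
in $\apex{\E_k}$. By induction, $\E_k=(\overline\C)_k$. Thus
Lemma~\ref{L:union} and Theorem~\ref{T:main} give $M(\E_k)$. It remains to
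test each $H\in M(\E_k)$ for being a minor of $G$, which takes time
$f(|V(H)|)\cdot|V(G)|^3$ for a computable function $f$~\cite{GM13,CGKTW}.
\end{proof}

\section{Conclusion}\label{S:conclusion}

We have bounded the treewidth of the excluded minors of an apex class by
rerouting paths, and from this obtained the computability of the excluded
minors for elimination distance to any minor-closed class. The argument makes
no attempt at good bounds and does not recover the explicit estimates
of~\cite{SST,MSST}.

Two questions remain. First, how small can the separator in
Lemma~\ref{L:separate} be? Our bound is roughly factorial in $w(p)$, and we do
not know whether a polynomial in $w(p)$ suffices. Second, our proof only shows
that a suitable edge exists. Can it be turned into a simple algorithm for
deletion or elimination distance that does not compute excluded minors at all?

\end{document}
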